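\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\hR}{\widehat{\mathrm{Ric}}}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Rotating Space-times from Thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We define a Misner-Sharp mass for a class of rotating spacetimes in every dimension $d+2\ge4$, and prove that it obeys an exact unified first law. No Killing vector is assumed. The first law and one constraint on the transverse geometry are equivalent to the Einstein equation. The thermodynamics method therefore yields the Kerr, Taub-NUT and Myers-Perry families by a single quadrature. It also yields new solutions with sigma-model matter, including rotating black holes with smooth, compact, inhomogeneous horizons in every odd dimension. In four dimensions it gives charged twisting solutions with a cosmological constant and axion or sigma-model hair. We show that on a closed transverse surface this hair allows a NUT charge but no Kerr rotation.\\
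Key words: Misner-Sharp mass, Unified first law, Exact solutions, Kerr family, Taub-NUT family, Bumpy horizons\\
\textit{PACS}: 04.70.Dy, 04.20.Jb
\end{abstract}

\section{Introduction}

The laws of black hole mechanics \cite{BCH} and Hawking radiation \cite{Hawking} showed that horizons are thermal systems, and Jacobson later recovered the Einstein equation from the Clausius relation \cite{Jacobson}. In spherical symmetry the connection holds away from horizons too. The Misner-Sharp (MS) mass \cite{MS} satisfies Hayward's unified first law on every sphere \cite{Hayward}.

Zhang, Hayward, Zhai and Li turned this law into a method for generating exact solutions \cite{ZHZL}. Yang, Tan, He and Zhang used it to obtain the charged solutions with a cosmological constant and spherical, plane or hyperbolic symmetry \cite{YTHZ}. They noted that the method does not reach the Kerr solution, and suggested looking for an MS mass that covers the Kerr and Taub-NUT spacetimes.

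Since then the method has been extended to warped products with an arbitrary transverse space \cite{Yang}, and the spherical first law to quasi-topological gravity \cite{BM}. Neither includes rotation. A rotating MS mass is known in three dimensions \cite{3D}. In higher dimensions, Kinoshita derived Kodama currents and surface charges from conformal Killing-Yano forms, with a local mass function in the warped-product case \cite{Kinoshita}. Jaraba, Campos and Baldiotti proposed a surface-integral MS mass for four-dimensional Kerr-Schild metrics, defined relative to a given background \cite{JCB}.

Here we construct a local mass with an exact first law for spacetimes with several spins, NUT charges, and a metric function that depends arbitrarily on all coordinates (Theorem 1). We then use it to integrate the field equations (Theorems 2 and 3). The vacuum and electrovacuum metrics that result belong to known classes \cite{Stephani,CLP,HOY} and serve as checks. To our knowledge, the first law in this generality and the rotating solutions with scalar matter are new. These solutions add rotation to the deformed or ``bumpy'' horizons of Refs.~\cite{Yang,CGHV,CGHO}.

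Section 2 defines the mass and proves the first law. Section 3 treats five and more dimensions, and Section 4 treats four. Section 5 discusses the scope of the results.

\section{Misner-Sharp Mass and First Law with Rotation}

Let $(\Sigma,\gamma)$ be a connected Riemannian manifold of dimension $d\ge2$, with orthonormal coframe $\sigma_i$ and connection $\nabla$. Hats denote its curvature. Tensors on $\Sigma$ are written as vectors and matrices, and a scalar added to a matrix means a multiple of the identity.

The rotation is described by a closed conformal Killing-Yano (CKY) 2-form $B$ on $\Sigma$:
\begin{equation}\label{cky}
\nabla_mB_{ij}=\delta_{mi}\eta_j-\delta_{mj}\eta_i,\qquad \nabla_i\eta_j=N_{ij}+S_{ij},
\end{equation}
with $N$ antisymmetric and $S$ symmetric. For $d\ge3$ we assume $S=0$. Section 3 shows that this is automatic in vacuum. For $d=2$ nothing is assumed. Every 2-form $B=p\,\epsilon$, with $\epsilon_{12}=1$ and $p$ any function, solves (\ref{cky}) with
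\[
\eta=-\epsilon\nabla p,\qquad N=\tfrac12(\nabla^2p)\,\epsilon,\qquad \tr S=0 .
\]

Choose locally a 1-form $A$ with $dA=B_{ij}\sigma_i\wedge\sigma_j$, and put $\theta=dv+A$. For $r$ in an interval of positive numbers, define
\[
Z=r+B,\quad L=Z^{-1},\quad W=LL^T=(r^2-B^2)^{-1},\quad U=\det Z,\quad u=W\eta .
\]
The metric ansatz is
\begin{equation}\label{ansatz}
ds^2=-H\theta^2+2\theta\,(dr-\eta)+(r^2-B^2)_{ij}\,\sigma_i\sigma_j ,
\end{equation}
where $H(v,r,x)$ is arbitrary. For $d=2$ this is the usual twisting algebraically special line element with $v$-independent transverse data \cite{Stephani}. For $d\ge3$ it is modelled on the Kerr-NUT-(A)dS metrics \cite{CLP}, whose curvature for separable $H$ was computed in Ref.~\cite{HHOY}.

Put $f=H+\eta\cdot u$ and $\Delta=Uf$. Then $ds^2=-f\theta^2+2\theta\,dr+|Z(\sigma-u\theta)|^2$. The vectors
\[
\ell=\partial_r,\qquad n=\partial_v+u\cdot D+\tfrac12f\partial_r,\qquad D_i=\nabla_i-A_i\partial_v
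\]
form a frame in which $\ell$ and $n$ are null, $g(\ell,n)=1$, and both are orthogonal to the $D_i$.

With $\hat k=\hat R/d(d-1)$, we define the generalized MS mass by
\begin{equation}\label{mass}
M=\frac{U}{2r}\,(\hat k-H)+\frac12\int^r U\tr\big[L(N+\hat kB)\big]\frac{dr}{r^2}.
\end{equation}
The integrand is a Laurent polynomial in $r$ fixed by $(\Sigma,\gamma,B)$, and it is integrated term by term. For $B=0$ we recover $M=\frac12r^{d-1}(\hat k-f)$, which is the mass of Refs.~\cite{YTHZ,Yang} up to normalization.

Let $T$ be the stress tensor, including any cosmological term, and let $\tilde T=T-g\tr T/d$. The work density has the usual part and a rotational part:
\[
w=-T(\ell,n),\qquad w_B=\frac{1}{2r^2}(B^TB)_{ij}\tilde T_{ij}.
\]
Here $\tilde T_{ij}$ are components in the orthonormal frame $L_{ki}D_k$. Finally, put
\[
\Theta=D(UH)+2UNu,\qquad \tau=\tfrac12\nabla\nabla^2p+K\nabla p ,
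\]
where $K$ is the Gauss curvature. Terms containing $\tau$ are present only for $d=2$. By (\ref{mass}), $\Theta$ equals $-2rDM$ plus a term fixed by the transverse data.

\begin{theorem}[Unified first law]
If the metric (\ref{ansatz}) satisfies $G=8\pi T$, then
\begin{gather}
\partial_rM=\frac{8\pi}{d}\,U\,(w+w_B),\label{Lr}\\
(L-\tfrac12\partial_r)\Theta-\epsilon\tau=8\pi U\,T(n,D),\label{Lx}\\
\tr L\,\big(r\partial_vM-\tfrac12u\cdot\Theta\big)+\tfrac12D\cdot(W\Theta)+u\cdot L\Theta+\frac{\tau\cdot\nabla p}{U}=8\pi U\,T(n,n).\label{Lv}
\end{gather}
Conversely, let $T$ be conserved, with $T(\ell,\ell)=T(\ell,D_i)=0$. Then $G=8\pi T$ follows from (\ref{Lr})--(\ref{Lv}) and the constraint that $\hR_{ij}-8\pi\tilde T(D_i,D_j)$ be proportional to $\delta_{ij}$.
\end{theorem}

Equation (\ref{Lr}) is the work law, while (\ref{Lx}) and (\ref{Lv}) describe the energy supply. In four-dimensional spherical symmetry they reduce to Hayward's $\partial_rM=4\pi r^2w$ and $\partial_vM=4\pi r^2T(n,n)$. The rest of this section proves the theorem.

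\medskip\noindent\textit{Identities on $\Sigma$.}
We use one standard fact \cite{Tachibana}, which is also Eq.~(4) of Ref.~\cite{Kinoshita}. If $\nabla_ch_{ab}=g_{ca}\xi_b-g_{cb}\xi_a$ in dimension at least three, then $\xi$ is Killing exactly when $h$ commutes with the Ricci tensor. Hence $\hR$ commutes with $B$. For $d=2$ this is trivial.

From the definitions and (\ref{cky}),
\begin{equation}\label{ids}
\begin{gathered}
L+L^T=2rW,\quad L^T-L=2BW,\quad \partial_rU=U\tr L,\quad \nabla U=2UBu,\\
\nabla(U\eta\cdot u)=2U(N+S)u,\quad \nabla_mW_{mk}=-\tr W\,(Bu)_k,\quad \nabla\tr B^2=-4B\eta .
\end{gathered}
\end{equation}
The last identity shows that $B\eta$ is closed, which for $S=0$ means $BN=NB$. So $B,N,L,L^T$ commute in all our cases.

Let $V=N+S$. The Ricci identity for (\ref{cky}) is $[\hat\Omega,B]_{ij}=-\sigma_i\wedge V_{mj}\sigma_m+\sigma_j\wedge V_{mi}\sigma_m$. Insert it in $L\hat\Omega=\hat\Omega L+L[\hat\Omega,B]L$ and contract. For $Q_{nj}=L_{mi}\hat R_{ijmn}$ this gives
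\[
QZ=\hR-(\tr L)V+L^TV+VL^T-\tr(L^TV).
\]
The terms in $S$ cancel for $d=2$, so in all cases
\begin{equation}\label{Q}
QZ=\hR+\tr(LN)+(2L^T-\tr L)N .
\end{equation}

\medskip\noindent\textit{Connection and curvature.}
Put $X_i=D_i+\eta_i\partial_r$. We use the frame $\ell$, $n_0=\partial_v+\frac12H\partial_r$, $e_j=L_{ij}X_i$, which is dual to $dr-\eta-\frac12H\theta$, $\theta$, $E=Z\sigma$. Equation (\ref{cky}) gives
\[
dE+\hat\omega\wedge E=(dr-\eta)\wedge\sigma,\qquad d\theta=\sigma_i\wedge E_i,\qquad d\eta=N_{ij}\sigma_i\wedge\sigma_j .
\]
Let $J=N+HB$ and $C=L^TJL$. Substitution shows that the following metric connection is torsion-free:
\begin{equation}\label{conn}
\begin{gathered}
\nabla^g\ell=\Gamma\ell+\sigma_ie_i,\qquad \nabla^gn_0=-\Gamma n_0+b_ie_i,\\
\nabla^ge_j=-b_j\ell-\sigma_jn_0+(\hat\omega_{ij}+C_{ij}\theta)e_i,\\
\Gamma=-\tfrac12H_r\theta,\qquad b=(\tfrac12H+L^TJ)\sigma+\tfrac12L^T(XH)\,\theta .
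\end{gathered}
\end{equation}
Writing $\hat d$ for the exterior derivative covariant under $\hat\omega$, the curvature forms are
\begin{align*}
\Omega^\ell{}_\ell&=d\Gamma+\sigma_i\wedge b_i, &
\Omega^i{}_{n_0}&=\hat db_i+\theta\wedge[(C-\tfrac12H_r)b]_i,\\
\Omega^i{}_\ell&=\theta\wedge[(C+\tfrac12H_r)\sigma]_i, &
\Omega^i{}_j&=\hat\Omega_{ij}+\hat d(C_{ij}\theta)-\sigma_i\wedge b_j-b_i\wedge\sigma_j .
\end{align*}

The matrix $\Ric(X_i,X_j)$ is a sum of four contributions:
\begin{itemize}
\item $QZ$, from $\hat\Omega$;
\item $(L-L^T)J$, from $C\,d\theta$;
\item $H(L^T-\tr L)Z+(\tr L-2L^T)J$, from the terms $\sigma\wedge b$;
\item $-rH_r-(L-L^T)J$, from the two null directions.
\end{itemize}
Also $\Ric(\ell,\cdot)=-[\frac12H_{rr}+\frac12H_r\tr L+\tr(CL)]\theta$, and $\tr(CL)=\tr(L^2J)/2r$. Using (\ref{Q}) we obtain
\begin{equation}\label{ric}
\Ric(D_i,D_j)=\hR_{ij}-\chi\delta_{ij},\qquad \Ric(\ell,\cdot)=-\frac{\partial_r\chi}{2r}\,\theta,
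\end{equation}
where
\begin{equation}\label{chi}
\chi=U^{-1}(r\partial_r-1)(UH)-\tr(LN).
\end{equation}

The remaining contractions use $X_mZ_{ij}=\eta_m\delta_{ij}+\delta_{mi}\eta_j-\delta_{mj}\eta_i$. With $\mathcal J_k=\Ric(n_0,X_k)$, they are
\begin{align}
\mathcal J={}&(L-\tfrac12\tr L-\tfrac12\partial_r)XH+H(\tr W-W)\eta+W_{mi}\nabla_mN_{i\,\cdot}\notag\\
&+J\big(3LW+L^TW-(\tr W)L\big)\eta-\tr(WJL)\,\eta,\label{J}\\
\Ric(n_0,n_0)={}&-\tfrac12H_v\tr L+\tfrac12W_{mk}X_mX_kH\notag\\
&-XH\cdot L(W-\tfrac12\tr W)\eta-\tr(W^2NJ).\label{nn}
\end{align}
Since $n=n_0+u\cdot X-\frac12(\eta\cdot u)\ell$,
\begin{equation}\label{flux}
\begin{split}
\Ric(n,D)&=\mathcal J+(\hR-\chi)u+\frac{\chi_r}{2r}\,\eta,\\
\Ric(n,n)&=\Ric(n_0,n_0)+2u\cdot\mathcal J+u\cdot(\hR-\chi)u+\frac{\chi_r}{2r}\,\eta\cdot u .
\end{split}
\end{equation}

\medskip\noindent\textit{The work law.}
We have $(r\partial_r-1)U=U[d-1-\tr(LB)]$. Hence (\ref{mass}), (\ref{chi}) and (\ref{ric}) give
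\[
\partial_rM=\frac{U}{2r^2}\big[(d-1)\hat k-\chi\big]=\frac{U}{2d\,r^2}\sum_i\Ric(D_i,D_i).
\]
On the other hand $\tilde T_{ii}=2w$, so $\sum_i\tilde T(D_i,D_i)=2r^2(w+w_B)$. Thus (\ref{Lr}) is exactly the $\gamma$-trace of the transverse part of $\Ric=8\pi\tilde T$.

\medskip\noindent\textit{The energy supply.}
We show in three steps that the left sides of (\ref{Lx}) and (\ref{Lv}) equal $U\Ric(n,D)$ and $U\Ric(n,n)$. All four expressions are affine in $\Xi=UH$ and its derivatives.

First, we compare the terms in which $D$ or $\partial_v$ acts on $\Xi$. We have $U\,XH=D\Xi+\eta\,\Xi_r-\Xi(\tr L+2BW)\eta$. The terms in question in $U\mathcal J$ are $(L-\frac12\partial_r)D\Xi$, as in (\ref{Lx}). In $U\Ric(n_0,n_0)$ they are
\[
-\tfrac12\Xi_v\tr L+\tfrac12W_{mk}D_mD_k\Xi+u\cdot D\Xi_r-D\Xi\cdot\big[(\tr L+L^T)W-\tfrac12(\tr W)L\big]\eta .
\]
Adding $2u\cdot(L-\frac12\partial_r)D\Xi$ and using (\ref{ids}) gives
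\[
-\tfrac12\tr L\,(\Xi_v+u\cdot D\Xi)+\tfrac12D\cdot(WD\Xi)+u\cdot LD\Xi .
\]
This agrees with (\ref{Lv}), because $\Xi_v=-2rM_v$. So any discrepancy at a point depends on $H$ only through its values on the $r$-line through that point.

Second, suppose $S=0$. By the first step we may take $\Delta$ to be a function of $r$ alone. Then $M_v=0$, and $\Theta=D\Delta=0$ by (\ref{ids}). For $d=2$ we also have $-\epsilon\tau=\nabla_iN_{i\,\cdot}+K\eta$, which vanishes for a Killing vector $\eta$. Both left sides are therefore zero. Now consider the bivector
\[
h=r\,\ell\wedge n_0-\tfrac12B_{ij}\,e_i\wedge e_j+\eta_i\,\ell\wedge e_i .
\]
For any vector $Y$, the connection (\ref{conn}) gives
\begin{equation}\label{h}
\nabla^g_Yh=Y\wedge\partial_v+\Big(S\sigma(Y)+\frac{\theta(Y)}{2U}\,\Theta\Big)_i\,\ell\wedge e_i .
\end{equation}
In the present case $h$ is thus a closed CKY form whose vector $\partial_v$ is Killing, so $\Ric$ commutes with $h$. The vector $n$ spans the eigenspace of $h$ for the simple eigenvalue $-r$. It is therefore an eigenvector of $\Ric$, and $\Ric(n,D)=\Ric(n,n)=0$ as required.

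Third, let $d=2$ with $p$ arbitrary. Since $W=1/U$, the trace-free tensor $S$ drops out of (\ref{J})--(\ref{flux}). The quantities $K$ and $\nabla\nabla^2p$ enter $U\Ric(n,D)$ only as $-\epsilon\tau$. They enter $U\Ric(n,n)$ only as $(\nabla p\cdot\nabla\nabla^2p+K|\nabla p|^2)/U$. They enter (\ref{Lx}) and (\ref{Lv}) in exactly the same way. So any discrepancy depends on $\Sigma$ only through $p$, $\nabla p$ and $\nabla^2p$ at the point.

Every such set of values with $\nabla p\ne0$ occurs on a surface $\gamma=dp^2/P(p)+P(p)d\varphi^2$, where $|\nabla p|^2=P$, $\nabla^2p=P'$ and $S=0$. There the discrepancy vanishes by the second step. The case $\nabla p=0$ follows by continuity.

\medskip\noindent\textit{The converse.}
Under the stated assumptions, every component of $\Ric-8\pi\tilde T$ vanishes except possibly the $(\ell,n)$ component, which we call $\varepsilon$. Then $G-8\pi T=-\varepsilon g_\perp$, where $g_\perp$ is the metric on the span of the $D_i$. The $\ell$ component of its divergence is $\varepsilon\tr L$, and this must vanish. Since $\tr L=r\tr W>0$, we get $\varepsilon=0$. \hfill$\square$

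\section{Higher-dimensional Solutions}

Let $d\ge3$. We take a cosmological constant $\Lambda=\lambda d/2$ and, optionally, a sigma model $\phi$ with Riemannian target metric $\mathcal G$. The field equations are the harmonic map equation and
\[
\Ric=\lambda g+s,\qquad s=8\pi\,\phi^*\mathcal G .
\]
We take $\phi$ to be a harmonic map defined on $\Sigma$, which satisfies $d\phi(\eta)=0$ and is a submersion on a dense set. Free axions are the case of a flat target.

\begin{theorem}
The metric (\ref{ansatz}) solves the field equations if and only if
\begin{equation}\label{constraint}
\hR+\lambda B^2-s=\chi_0\gamma
\end{equation}
for some function $\chi_0$ on $\Sigma$, and $H=\Delta/U-\eta\cdot u$ with
\begin{equation}\label{Delta}
\Delta=r\int^r\frac{\mathcal Y(r)}{r^2}\,dr-2mr,\qquad m=\text{const}.
\end{equation}
Here $\mathcal Y=U[\chi_0-\lambda r^2+\tr(LN)]+(r\partial_r-1)(U\eta\cdot u)$, which (\ref{constraint}) forces to depend on $r$ alone. In particular, every solution has the Killing vector $\partial_v$ and the closed CKY form $h$.
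\end{theorem}

To prove this, start from the transverse equation. By (\ref{ric}) it reads $\hR-\chi=\lambda(r^2-B^2)+s$. Its trace-free part is (\ref{constraint}). Its trace is the work law, $\chi=\chi_0-\lambda r^2$, which is the same as $(r\partial_r-1)\Delta=\mathcal Y$. The equation $\Ric(\ell,\cdot)=\lambda\theta$ then holds by (\ref{ric}).

By (\ref{constraint}), $s$ commutes with $B$. Since $s\eta=0$, we get $su=sBu=0$. Hence $T(n,D)=T(n,n)=0$, so the system is adiabatic.

Next we show that $\nabla\mathcal Y=0$. A Killing vector satisfies $\nabla_mN_{ik}=\hat R_{kimp}\eta_p$, and the first Bianchi identity gives $L_{ki}\hat R_{kimp}=Q_{mp}-Q_{pm}$. With (\ref{cky}) and (\ref{Q}),
\begin{align*}
\nabla\tr(LN)&=(Q-Q^T)\eta+\big(L^2+(L^T)^2\big)N\eta\\
&=-2\big[\hR+\tr(LN)\big]Bu-2N(r\tr L-1-2r^2W)u .
\end{align*}
By (\ref{ids}), $\nabla(r\partial_r-1)(U\eta\cdot u)=2UN(r\tr L-1-2r^2W)u$. Therefore
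\[
\nabla\mathcal Y=U\big[\nabla\chi_0-2(\hR-\chi)Bu\big]=U(\nabla\chi_0-2\lambda B\eta).
\]
Because $\phi$ is harmonic, $\hR-s$ obeys the contracted Bianchi identity. Apply it to (\ref{constraint}), using $\nabla_i(B^2)_{ik}=-d\,(B\eta)_k$. The result is $(d-2)(\nabla\chi_0-2\lambda B\eta)=0$, so $\nabla\mathcal Y=0$.

The work law now integrates to (\ref{Delta}), with $m=m(v,x)$ for the moment, and $\Theta=-2rDm$. Equation (\ref{Lx}) becomes $LZ^TDm=0$, so $Dm=0$. Equation (\ref{Lv}) then gives $\partial_vm=0$. This exhausts the Einstein equation.

The spacetime Bianchi identity makes the tension field of $\phi$ orthogonal to the image of $d\phi$. The tension field thus vanishes on a dense set, and hence everywhere. The statement about $h$ follows from (\ref{h}). \hfill$\square$

\medskip
When $s=0$, the assumption $S=0$ costs nothing. If $S$ is kept, the same computation adds
\[
[L,N]+L^TS+SL^T-(\tr L)S-\tr(LS)
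\]
to $\Ric(D_i,D_j)$. This term is rational in $r$ and decays at infinity, so the trace-free transverse equation still implies (\ref{constraint}). Then $\hR$ commutes with $B$, and $S=0$.

The vacuum solutions carry a closed CKY form, so they belong to the class studied in Ref.~\cite{HOY}. Here that form is derived rather than assumed. A related uniqueness theorem in six dimensions, with algebraic hypotheses, is given in Ref.~\cite{KO}.

The simplest case is $\lambda=s=0$ with $\Sigma$ of constant curvature $k$. The Ricci identity then gives $N=-kB$, the first law says $dM=0$, and
\begin{equation}
H=k-\frac{2Mr}{\det(r+B)} .
\end{equation}
For $k=1$, $B$ is the restriction of a constant antisymmetric matrix $\mathsf a$ to the unit sphere $|y|=1$. The coordinates $t=v-r$ and $x=(r+\mathsf a)y$ put the metric in the form $-dt^2+dx^2+(2Mr/U)\theta^2$. This is the Myers-Perry solution with all its spins \cite{MP}. The values $k=0,-1$ give its plane and hyperbolic partners.

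We now turn to solutions with $s\neq0$. Let $d$ be odd, and let $(\mathcal B,\gamma_{\mathcal B})$ be a K\"ahler manifold of real dimension $d-1$ with K\"ahler form $\omega$. Let $\Sigma$ be the Sasakian circle bundle with $\gamma=\sigma_0^2+\gamma_{\mathcal B}$, where $\sigma_0=dz+\mathcal A$ and $d\sigma_0=2\omega$. The standard formulas \cite{BG} are
\begin{gather*}
\nabla_i\sigma_{0j}=\omega_{ij},\qquad \nabla_m\omega_{ij}=-\delta_{mi}\sigma_{0j}+\delta_{mj}\sigma_{0i},\\
\hR=(d-1)\sigma_0^2+\Ric_{\mathcal B}-2\gamma_{\mathcal B}.
\end{gather*}
So we may take $B=a\omega$, with $A=-\eta=a\sigma_0$ and $N=-B$.

Let $\phi$ be a holomorphic map from $\mathcal B$ to a K\"ahler target, submersive on a dense set. It is harmonic on $\Sigma$ because the fibres are geodesics. The constraint (\ref{constraint}) becomes $\chi_0=d-1$ together with
\begin{equation}\label{base}
\Ric_{\mathcal B}=c\,\gamma_{\mathcal B}+s,\qquad c=d+1+\lambda a^2 .
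\end{equation}
With $\rho^2=r^2+a^2$ we have $U=r\rho^{d-1}$ and $\tr(LN)=-(d-1)a^2/\rho^2$. Theorem 2 gives
\begin{equation}\label{bumpy}
\begin{split}
ds^2&=-H(dv+a\sigma_0)^2+2(dv+a\sigma_0)(dr+a\sigma_0)+r^2\sigma_0^2+\rho^2\gamma_{\mathcal B},\\
H&=1-\frac{\lambda\rho^2}{d+1}-\frac{2m}{\rho^{d-1}} .
\end{split}
\end{equation}
Equation (\ref{base}) is the constraint for a static bumpy black hole in one dimension lower. For a two-dimensional base it is the Liouville equation of Ref.~\cite{CGHV}. Each such static K\"ahler horizon with $c>0$ therefore gives a rotating solution, which is global when the class of $\omega$ is proportional to an integral class.

To see the horizon structure, take $\lambda\le0$, $c>0$ and $m>0$. The metric is smooth for $r>0$. The surfaces of constant $v$ and $r$ are spacelike, because
\[
g_{zz}=\frac{c\,\rho^2}{d+1}+\frac{2ma^2}{\rho^{d-1}}>0 .
\]
For large enough $m$, the function $f=H+a^2/r^2$ has a largest zero $r_+$, and it is simple. The hypersurface $r=r_+$ is a Killing horizon with cross-section $\Sigma$, generated by $\partial_v-a(r_+^2+a^2)^{-1}\partial_z$.

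Compact inhomogeneous examples exist even for the ordinary $\mathbb{CP}^1$ model. Take $\mathcal B=S^2$ and $\phi(y)=y^\mu$ in a stereographic coordinate, with integer $\mu\ge2$. Write $\gamma_{\mathcal B}=c^{-1}e^{2\psi}\gamma_0$ and $s=s_0\gamma_0$, where $\gamma_0$ is the unit round metric. Then (\ref{base}) reads
\[
\nabla_0^2\psi+e^{2\psi}-1+s_0=0 .
\]
The function $s_0$ is smooth, even under the antipodal map, and proportional to the area of the target. The linearized operator $\nabla_0^2+2$ is invertible from even $C^{2,\alpha}$ functions to even $C^{0,\alpha}$ functions. For a small target, the implicit function theorem and elliptic regularity give a smooth solution.

Its Gauss curvature $c(1+e^{-2\psi}s_0)$ is not constant, since $s_0$ vanishes exactly at the poles. If the period of $z$ is twice the area of $\mathcal B$, then $\Sigma=S^3$. So (\ref{bumpy}) is a five-dimensional rotating black hole with a smooth bumpy horizon. Products of copies of this base give examples in every higher odd dimension.

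\section{Four-dimensional Solutions}

Let $d=2$, so that $U=r^2+p^2$ and $w_B=p^2w/r^2$. The mass and the work law become
\begin{equation}\label{M4}
UH=K(r^2-p^2)-p\nabla^2p-2rM,\qquad \partial_rM=\frac{4\pi U^2}{r^2}\,w .
\end{equation}
On the round sphere with $p=a\cos\vartheta$ and $M=M(r)$, this is the known relation for G\"urses-G\"ursey metrics \cite{GG}.

We include three sources. The first is $\Lambda$. The second is the Maxwell field
\[
F=q\,\mathrm{Re}\,\frac{\theta\wedge d\zeta+iU\sigma_1\wedge\sigma_2}{\zeta^2},\qquad \zeta=r+ip .
\]
The numerator equals $\theta\wedge dr+iU(\sigma_1-u_1\theta)\wedge(\sigma_2-u_2\theta)$, which is an eigenform of the Hodge star. The quotient is closed, because $d\theta=2p\,\sigma_1\wedge\sigma_2$. So Maxwell's equations hold for every $p$ and $H$, with principal null directions $\ell$ and $n$.

The third source is a weakly conformal harmonic map $\phi$ on $\Sigma$, for example a holomorphic map. We now write $8\pi\phi^*\mathcal G=s\gamma$, where $s\ge0$ is a function. On functions of $\Sigma$ we have $\Box=U^{-1}\nabla^2$ and $g^{-1}=U^{-1}\gamma^{-1}$, so $\phi$ is also harmonic in spacetime. The condition $d\phi(\eta)=0$ is not needed here.

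\begin{theorem}
Define functions $k$ and $\nu$ on $\Sigma$ by
\begin{equation}\label{surface}
K=k+2\Lambda p^2+s,\qquad \nabla^2p=2\nu-2kp-\tfrac43\Lambda p^3 .
\end{equation}
The field equations hold if and only if
\begin{equation}\label{H4}
H=k-\frac{2mr+2\nu p-q^2}{r^2+p^2}-\frac{\Lambda}{3}(r^2-p^2),
\end{equation}
where $m(v,x)$ satisfies
\begin{equation}\label{CR}
Dm+\epsilon\nabla\nu=0,\qquad 4\partial_vm+\nabla^2k=0 .
\end{equation}
In particular, every solution of (\ref{surface}) with constant $k$ and $\nu$ gives an exact solution for all constants $m$ and $q$.
\end{theorem}

The total stress tensor is conserved, is isotropic in the transverse plane, and has $T(\ell,\ell)=T(\ell,D_i)=0$. By Theorem 1, only the first law needs to be solved. Its sources are
\[
8\pi w=\Lambda+\frac{q^2}{U^2}+\frac sU,\qquad 8\pi UT(n,D)=s\eta,\qquad 8\pi U^2T(n,n)=s|\nabla p|^2 .
\]
The work law integrates to
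\[
M=m-\frac{q^2}{2r}+\Lambda\Big(\frac{r^3}{6}+p^2r-\frac{p^4}{2r}\Big)+\frac{s(r^2-p^2)}{2r}.
\]
Inserting this in (\ref{M4}) and using (\ref{surface}) gives (\ref{H4}). It follows that
\[
\Theta=U\nabla k-2rDm-2p\nabla\nu,\qquad \tau=\nabla\nu-p\nabla k+s\nabla p .
\]
The terms in $s$ cancel from both supply equations. Equation (\ref{Lx}) becomes $LZ^T(Dm+\epsilon\nabla\nu)=0$, which is the first condition in (\ref{CR}).

For $d=2$, the left side of (\ref{Lv}) is $U^{-1}(2r^2M_v+\frac12D\cdot\Theta+\tau\cdot\nabla p)$. So (\ref{Lv}) becomes
\[
2r^2m_v+\tfrac12U\nabla^2k-rD\cdot Dm-p\nabla^2\nu=0 .
\]
The divergence and curl of the first condition give $D\cdot Dm=0$ and $\nabla^2\nu=-2p\,m_v$. What remains is $\frac12U(4m_v+\nabla^2k)=0$. \hfill$\square$

\medskip
Let $k$, $\nu$ and $m$ be constant. For $p=s=0$ we recover the family derived thermodynamically in Ref.~\cite{YTHZ}. For $\Lambda=q=s=0$ we also recover the metrics obtained there by complex transformations:
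\begin{itemize}
\item Kerr has $k=1$, $\nu=0$ and $p=a\cos\vartheta$.
\item Its hyperbolic partner has $k=-1$, $\nu=0$ and $p=a\cosh\vartheta$.
\item The Taub-NUT metrics have constant $p$ and $\nu=kp$.
\end{itemize}
For $k=0$, a constant $p$ has $\nu=0$. This explains the observation in Ref.~\cite{YTHZ} that the plane members of the Kerr and Taub-NUT families coincide.

More generally, if $s=0$, $\eta$ is Killing and $p$ is not constant, then $\gamma=dp^2/P+Pd\varphi^2$ with $P$ of degree at most four. This is the Kerr-Newman-NUT-(A)dS family. The other solutions with $s=0$ belong to the known algebraically special classes \cite{Stephani,GGSS}. Axionic Taub-NUT metrics, with constant $p$ on a flat base, appear in Ref.~\cite{BCC}.

The new solutions have $s\ne0$ and non-constant $p$. For $\Lambda=0$, the first equation of (\ref{surface}) is the static constraint of Refs.~\cite{Yang,CGHV}. Each of their $\Lambda=0$ solutions therefore has a twisting extension for every local solution of the linear equation $\nabla^2p+2kp=2\nu$.

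For $\Lambda\neq0$ the two equations are coupled, but an elementary solution exists. Set $\Lambda=-3$ and $k=\nu=0$. Take $\gamma=d\varrho^2+\varrho^2d\varphi^2$, $p=1/(2\varrho)$, and two axions $\phi=\alpha(\ln\varrho,\varphi)$ with $16\pi\alpha^2=3$. Then $s=6p^2$ and $\nabla^2p=4p^3$, so (\ref{surface}) holds. For $\varrho>0$ the metric is
\begin{equation}
\begin{split}
ds^2={}&-\Big(r^2-p^2-\frac{2mr-q^2}{r^2+p^2}\Big)(dv+\varrho\,d\varphi)^2\\
&+2(dv+\varrho\,d\varphi)(dr+p\,d\varphi)+(r^2+p^2)(d\varrho^2+\varrho^2d\varphi^2).
\end{split}
\end{equation}

Closed surfaces are rigid. \emph{For any solution in Theorem 3 with $\Sigma$ closed, $k$, $\nu$ and $m$ are constant, $\eta$ is Killing, and at least one of $\phi$ and $p$ is constant.}

Indeed, by (\ref{CR}), $m_v$ is independent of $v$ and is annihilated by $D$, so it is constant. Integrating $4m_v+\nabla^2k=0$ over $\Sigma$ shows that $m_v=0$. Then $k$ and $\nu$ are harmonic, so $k$, $\nu$ and $m$ are constant, and $\tau=s\nabla p$. Bochner's formula gives
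\[
\int_\Sigma\big|\nabla\nabla p-\tfrac12\gamma\nabla^2p\big|^2=-\int_\Sigma\tau\cdot\nabla p=-\int_\Sigma s|\nabla p|^2 .
\]
Both sides must vanish, so $\eta$ is Killing and $s\nabla p=0$. A non-constant harmonic map is not constant on any open set \cite{Sampson}. In that case $s>0$ on a dense set, and $p$ is constant.

\section{Discussion}

The thermodynamics method does not require a symmetric surface or a warped product. To include rotation, one replaces the radius $r$ by the matrix $r+B$ and the area $r^d$ by $\det(r+B)$. The mass (\ref{mass}) then obeys a first-order work law whose source is algebraic in the stress tensor, and the supply equations determine the integration function. This provides the MS mass for Kerr and Taub-NUT spacetimes that Ref.~\cite{YTHZ} asked for, in every dimension from four upward.

The method also shows a difference between dimensions. Within our ansatz, a compact horizon with sigma-model hair can rotate in every odd dimension, whereas in four dimensions it can carry only a NUT charge.

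These statements concern the class (\ref{ansatz}), and $M$ is tied to its null congruence. The transverse data do not depend on $v$, so accelerating black holes are not treated. The ansatz also forces $T(\ell,\ell)=0$, the analogue of the relation $f=h$ in Ref.~\cite{YTHZ}. It therefore excludes matter such as a generic perfect fluid, which the spherical law does cover. Removing these two restrictions remains open.

\end{document}
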